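# Pseudoscalar top-Higgs coupling: resolving the sign ambiguity without the top-quark spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the relative sign of the scalar ($\kappa_t$) and pseudoscalar ($\tilde\kappa_t$) top-Higgs couplings can be measured in $pp\to t\bar tH$ without analysing the spin of either quark. For linearly polarized gluons, the $\kappa_t\tilde\kappa_t$ term in $gg\to t\bar tH$ survives the sum over the top spins. We obtain it exactly at tree level, as a strictly positive kinematic function times three azimuthal harmonics. A forward jet tags the gluon polarization, so a signed jet-Higgs angle becomes a CP-odd observable in every top decay channel. In the collinear limit its asymmetry has the sign of $\kappa_t\tilde\kappa_t$ for any parton densities. In the same limit we prove that adding this angle gives a sensitivity strictly above that of every observable defined on the leading-order final state, including the optimal one. A rough analytic estimate, for signal only and with statistical errors only, gives a separation of about $19\sigma$ between $\tilde\kappa_t=+1$ and $-1$ at the High Luminosity LHC. The triple products of Mileo et al. that avoid top reconstruction reach $13\sigma$. Combining the new observable with their best one raises the estimated separation from $19\sigma$ to about $27\sigma$.

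## 1 Introduction

A pseudoscalar component of the top Yukawa coupling would be a new source of CP violation. The $t\bar tH$ process probes it at tree level and is under active experimental study [1]. Rates and CP-even distributions in this process depend only on $\kappa_t^2$ and $\tilde\kappa_t^2$. The relative sign appears in the interference term, which vanishes at leading order once all spins are summed [2].

The usual remedy is to analyse the top spins. Triple products (TPs) of decay products were proposed in refs. [3, 4] and explored systematically by Mileo, Kiers, Szynkman, Crane and Gegner [5]. With $5\times10^4$ dileptonic signal events, their best TP, $\epsilon_4$, separates the hypotheses $(\kappa_t,\tilde\kappa_t)=(1,\pm1)$ by $19\sigma$. Their best TP that avoids top reconstruction, $\epsilon_{10}$, gives $13\sigma$. Later work added kinematic reconstruction [6], a basis of laboratory-frame observables optimized with neural networks [7], and multivariate inference in all decay channels [8]. Matrix-element discriminants [9] and optimal observables [10] set the ceiling for this approach. To our knowledge, all the sign-sensitive observables proposed for $pp\to t\bar tH$ rely on the $t\bar t$ spin correlation, which is hard to exploit at detector level [8, 11].

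In this paper we use the spin of the incoming gluons instead. Linear polarization is an established probe of CP in other processes. It was proposed for $\gamma\gamma\to H$ and $\gamma\gamma\to t\bar t$ in ref. [12]. It underlies the signed dijet angle in $H+$jets [13, 14] and the jet-substructure observable of ref. [15], both of which reach the top coupling through a loop. The corresponding jet correlations in $t\bar t+$jets were studied in ref. [16]. An azimuthal asymmetry also exists in single-top Higgs production, where it depends on the $HWW$ coupling [17]. What is new here is the closed form of the polarized interference in $gg\to t\bar tH$, its positivity, and the consequences for the sign measurement.

In section 2 we derive the interference term, and in section 3 we construct the observables. Section 4 shows that they go beyond the ceiling of the spin-based methods. Section 5 estimates the size of the gain, and section 6 contains our conclusions. No simulation is used.

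## 2 Theoretical framework for $gg\to t\bar tH$ with polarized gluons

We use the Lagrangian

$$
\mathcal L=-\frac{m}{v}\,\bar t\,(\kappa_t+i\tilde\kappa_t\gamma_5)\,t\,H, \tag{2.1}
$$

with $m=m_t$, $v=246$ GeV and $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$.

Consider $g(k_1)g(k_2)\to t(p)\bar t(\bar p)H(h)$ in its rest frame, with $k_1$ along $+z$ and azimuths measured anticlockwise about that axis. The gluon polarizations are $\varepsilon_i=(0,\mathbf e_i,0)$ with $\mathbf e_i=(\cos\phi_i,\sin\phi_i)$. We define $\delta=\phi_1-\phi_2$, $s=(k_1+k_2)^2$, $M^2=(p+\bar p)^2$ and

$$
t_i=-2p\cdot k_i,\quad u_i=-2\bar p\cdot k_i,\quad h_i=2h\cdot k_i,\quad
a=(p+h)^2-m^2,\quad b=(\bar p+h)^2-m^2 . \tag{2.2}
$$

Both $a$ and $b$ are positive. Momentum conservation gives

$$
\begin{gathered}
a=s+u_1+u_2,\qquad b=s+t_1+t_2,\qquad h_i=s+t_i+u_i,\\
n\equiv a+b=h_1+h_2=s-M^2+m_H^2=2\sqrt s\,E_H,\qquad h_1h_2=s\,(m_H^2+h_T^2),
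\end{gathered} \tag{2.3}
$$

where $h_T$ is the transverse momentum of the Higgs boson.

### 2.1 Factorized expression for the interference term

Our central result is the following. After summing over the top spins and averaging over the gluon colours, the $\kappa_t\tilde\kappa_t$ term of the tree-level squared amplitude is

$$
\boxed{\;|\mathcal M|^2_{\rm odd}=\kappa_t\tilde\kappa_t\,\frac{g_s^4m^4}{12v^2}\,K\,
\Big[h_T^2\sin2(\phi_H-\phi_1)+h_T^2\sin2(\phi_2-\phi_H)+m_H^2\sin2(\phi_1-\phi_2)\Big]\;} \tag{2.4}
$$

with

$$
K=\frac{18\,m_T\bar m_T\cosh\Delta y-M^2+m_H^2}{a\,b\;m_T^2\,\bar m_T^2}
\;>\;\frac{14\cosh\Delta y}{a\,b\;m_T\bar m_T}\;>\;0 . \tag{2.5}
$$

Here $m_T$ and $\bar m_T$ are the transverse masses of the $t$ and $\bar t$, and $\Delta y$ is their rapidity difference. Averaging over both polarizations gives zero, in agreement with ref. [2]. Averaging over only one leaves a single harmonic, whose coefficient has the same sign throughout phase space.

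To derive eq. (2.4), we write the amplitude, up to a phase, as $g_s^2(m/v)(T^AT^B\mathcal A_{12}+T^BT^A\mathcal A_{21})$. The colour traces are $16/3$ and $-2/3$, so

$$
|\mathcal M|^2=\frac{g_s^4m^2}{96v^2}\sum_{\rm spins}\Big[9|\mathcal A_{12}|^2+9|\mathcal A_{21}|^2-|\mathcal A_{12}+\mathcal A_{21}|^2\Big]. \tag{2.6}
$$

We reduce each term to a $2\times2$ determinant with the second-order form of the Dirac equation [18]. Set $\zeta=\kappa_t+i\tilde\kappa_t$. The sum of the eight diagrams is the overlap

$$
\int d^4x\;e^{ih\cdot x}\,\bar\psi_t\,(\zeta P_R+\zeta^*P_L)\,\psi_{\bar t},
$$

expanded to first order in each gluon. Here $\bar\psi_t$ and $\psi_{\bar t}$ solve the Dirac equation with covariant momentum $\Pi=i\partial-A$, and $A$ solves the Yang-Mills equation. Since $\varepsilon_i\cdot k_j=0$,

$$
A=\varepsilon_1T^Ae^{-ik_1\cdot x}+\varepsilon_2T^Be^{-ik_2\cdot x}
+\frac{\varepsilon_1\cdot\varepsilon_2}{s}(k_1-k_2)\,[T^A,T^B]\,e^{-i(k_1+k_2)\cdot x}. \tag{2.7}
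$$

In the chiral basis, the components selected by $P_R$ are annihilated by $(\Pi\cdot\bar\sigma)(\Pi\cdot\sigma)-m^2$, where $\sigma^\mu=(1,\vec\sigma)$ and $\bar\sigma^\mu=(1,-\vec\sigma)$. Iterating this equation gives three rules for a line carrying momentum $P$:

- the propagator is $1/(P^2-m^2)$;
- absorbing a field of momentum $k$ and polarization $\varepsilon$ gives $2\varepsilon\cdot P+(k\cdot\bar\sigma)(\varepsilon\cdot\sigma)$;
- the colour-ordered contact vertex is $-(\varepsilon_1\cdot\bar\sigma)(\varepsilon_2\cdot\sigma)$.

Let $X$ be the resulting $2\times2$ matrix, and let $\tilde X$ be the same matrix with $\sigma\leftrightarrow\bar\sigma$. Then

$$
\mathcal A=\zeta\,u_L^\dagger Xv_R+\zeta^*u_R^\dagger\tilde Xv_L . \tag{2.8}
$$

For any real vector $q$, the matrices $q\cdot\sigma$ and $q\cdot\bar\sigma$ are Hermitian, and each is the adjugate of the other. All our vectors are real, so $\tilde X^\dagger=\operatorname{adj}X$.

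The spin sums are $\sum u_Ru_L^\dagger=m$ and $\sum v_Rv_L^\dagger=-m$. The cross term in $\sum|\mathcal A|^2$ is therefore

$$
-2m^2\operatorname{Re}\big[\zeta^2\operatorname{tr}(X\operatorname{adj}X)\big]=-4m^2\operatorname{Re}(\zeta^2\det X).
$$

The other two terms depend on the couplings only through $|\zeta|^2$. Hence

$$
\sum_{\rm spins}|\mathcal A|^2\Big|_{\rm odd}=8m^2\,\kappa_t\tilde\kappa_t\,\operatorname{Im}\det X . \tag{2.9}
$$

### 2.2 Origin of the azimuthal terms

The transverse momentum along the quark line is $\mathbf x=\mathbf p_T$ on the top side of the Higgs vertex and $\mathbf y=-\bar{\mathbf p}_T$ on the antitop side. Thus $\mathbf x-\mathbf y=-\mathbf h_T$. For a line with transverse momentum $\mathbf q$, the gluon vertices are

$$
V_1(\mathbf q)=-\begin{pmatrix}2\mathbf e_1\!\cdot\mathbf q&\sqrt s\,e^{-i\phi_1}\\0&2\mathbf e_1\!\cdot\mathbf q\end{pmatrix},\qquad
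V_2(\mathbf q)=-\begin{pmatrix}2\mathbf e_2\!\cdot\mathbf q&0\\ \sqrt s\,e^{i\phi_2}&2\mathbf e_2\!\cdot\mathbf q\end{pmatrix}. \tag{2.10}
$$

The contact vertex is $\operatorname{diag}(e^{-i\delta},e^{i\delta})$, and the last term of eq. (2.7) gives $\cos\delta\,(\sigma_3+2P_z/\sqrt s)$. Their sum is $e^{-i\delta}\sigma_3+\cos\delta\,(1+2P_z/\sqrt s)$. It appears once with the propagator $1/a$ and $P_z=-\bar p_z$, and once with $1/b$ and $P_z=p_z$. Therefore

$$
X_{12}=\frac{V_1(\mathbf y)V_2(\mathbf y)}{a\,u_2}+\frac{V_1(\mathbf x)V_2(\mathbf y)}{t_1u_2}+\frac{V_1(\mathbf x)V_2(\mathbf x)}{b\,t_1}+\rho\,e^{-i\delta}\sigma_3+r_{12}\cos\delta, \tag{2.11}
$$

where

$$
\rho=\frac1a+\frac1b,\qquad r_{12}=\rho+\frac{t_1-t_2}{s\,b}+\frac{u_2-u_1}{s\,a}. \tag{2.12}
$$

The matrix $X_{21}$ is obtained by exchanging the labels on $V_i$, $t_i$ and $u_i$ and reversing the sign of the $\sigma_3$ term.

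Write $x_i=\mathbf e_i\cdot\mathbf x$ and $y_i=\mathbf e_i\cdot\mathbf y$. All three matrices needed in eq. (2.6) have the form

$$
X=\begin{pmatrix}R+\omega_1e^{-i\delta}&2\sqrt s\,G\,e^{-i\phi_1}\\ 2\sqrt s\,F\,e^{i\phi_2}&R+\omega_2e^{-i\delta}\end{pmatrix}, \tag{2.13}
$$

with the real quantities

$$
\begin{gathered}
R=4(\alpha\,y_1y_2+\beta\,x_1x_2+\mu\,x_1y_2+\nu\,y_1x_2)+r\cos\delta,\\
F=(\alpha+\nu)y_1+(\beta+\mu)x_1,\qquad G=(\alpha+\mu)y_2+(\beta+\nu)x_2 .
\end{gathered} \tag{2.14}
$$

The coefficients are listed in table 1. In each case $\omega_1+\omega_2=sW$, where $W=\alpha+\beta+\mu+\nu$.

| | $\alpha$ | $\beta$ | $\mu$ | $\nu$ | $\omega_1$ | $\omega_2$ | $r$ |
|---|---|---|---|---|---|---|---|
| $X_{12}$ | $1/(au_2)$ | $1/(bt_1)$ | $1/(t_1u_2)$ | $0$ | $sW_{12}+\rho$ | $-\rho$ | $r_{12}$ |
| $X_{21}$ | $1/(au_1)$ | $1/(bt_2)$ | $0$ | $1/(t_2u_1)$ | $-\rho$ | $sW_{21}+\rho$ | $2\rho-r_{12}$ |

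**Table 1.** Coefficients in eqs. (2.13) and (2.14). Those of $X_{12}+X_{21}$ are the sums of the two rows.

Define $\Lambda=\alpha\beta-\mu\nu$. Expanding eq. (2.14) gives

$$
WR-4FG=4\Lambda\,(x_1-y_1)(x_2-y_2)+Wr\cos\delta .
$$

Since $\det X=R^2+s\,(WR-4FG)\,e^{-i\delta}+\omega_1\omega_2e^{-2i\delta}$, we find

$$
\operatorname{Im}\det X=-\sin\delta\,\Big[4s\Lambda\,(\mathbf e_1\!\cdot\mathbf h_T)(\mathbf e_2\!\cdot\mathbf h_T)+(sWr+2\omega_1\omega_2)\cos\delta\Big]. \tag{2.15}
$$

The factorization follows from an identity that holds for all three matrices:

$$
sWr+2\omega_1\omega_2=-2\Lambda\,h_1h_2 . \tag{2.16}
$$

To prove it, let $N_{12}=ab\,t_1u_2W_{12}=ab+bt_1+au_2$ and $N_{21}=ab+bt_2+au_1$. By eq. (2.3),

$$
N_{12}=nt_1+ah_2=nu_2+bh_1,\qquad N_{21}=nt_2+ah_1=nu_1+bh_2,\qquad N_{12}+N_{21}=n(n-s).
$$

Solving for $nt_i$ and $nu_i$ and multiplying gives

$$
\begin{aligned}
n^2t_1u_2&=N_{12}(N_{12}-ah_2-bh_1)+ab\,h_1h_2,\\
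n^2t_2u_1&=N_{21}(N_{21}-ah_1-bh_2)+ab\,h_1h_2 .
\end{aligned} \tag{2.17}
$$

For $X_{12}$ we have $\Lambda_{12}=1/(ab\,t_1u_2)$ and

$$
s(r_{12}-2\rho)=\frac{2(at_1+bu_2-ab)}{ab}=\frac{2(N_{12}-ah_2-bh_1)}{ab}.
$$

The left side of eq. (2.16) is then

$$
sW_{12}(r_{12}-2\rho)-2\rho^2=\frac{2\,[N_{12}(N_{12}-ah_2-bh_1)-n^2t_1u_2]}{a^2b^2\,t_1u_2}=-2\Lambda_{12}h_1h_2 .
$$

The case of $X_{21}$ follows by exchanging labels.

For the sum of the two matrices, put $D=t_1t_2u_1u_2$. Then

$$
\Lambda_{\rm sum}=\frac{(a-s)(b-s)-ab}{ab\,D}=\frac{s(s-n)}{ab\,D},
$$

and the left side of eq. (2.16) is

$$
2s\big[\rho(W_{12}+W_{21})+sW_{12}W_{21}\big]=\frac{2s}{a^2b^2D}\Big[n(N_{21}t_1u_2+N_{12}t_2u_1)+sN_{12}N_{21}\Big].
$$

Multiply the two lines of eq. (2.17) by $N_{21}/n$ and $N_{12}/n$, respectively, and add them. This shows that the last bracket equals $(n-s)\,ab\,h_1h_2$, which completes the proof of eq. (2.16).

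We now insert $h_1h_2=s(m_H^2+h_T^2)$ and

$$
4(\mathbf e_1\cdot\mathbf h_T)(\mathbf e_2\cdot\mathbf h_T)=2h_T^2\,[\cos\delta+\cos(\phi_1+\phi_2-2\phi_H)]
$$

into eq. (2.15). The result is $s\Lambda$ times the bracket in eq. (2.4). Equations (2.6) and (2.9) then give eq. (2.4) with

$$
K=s\,(9\Lambda_{12}+9\Lambda_{21}-\Lambda_{\rm sum})=\frac{s\,[\,9(t_1u_2+t_2u_1)-s(M^2-m_H^2)\,]}{ab\,D}. \tag{2.18}
$$

This is the expression in eq. (2.5), because $D=s^2m_T^2\bar m_T^2$ and $t_1u_2+t_2u_1=2s\,m_T\bar m_T\cosh\Delta y$.

The Cauchy-Schwarz inequality gives $m^2-\mathbf p_T\cdot\bar{\mathbf p}_T\le m_T\bar m_T$. Hence

$$
M^2=2m_T\bar m_T\cosh\Delta y+2(m^2-\mathbf p_T\cdot\bar{\mathbf p}_T)\le4m_T\bar m_T\cosh\Delta y,
$$

which proves the inequality in eq. (2.5).

For unpolarized $q\bar q$ annihilation, the light-quark tensor is a sum over two real transverse vectors $\mathbf e$. Each gives $X=R'-\rho\sqrt s\;\mathbf e\cdot\vec\sigma$ with $R'$ real. The determinant is real, so this channel has no spin-summed interference.

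### 2.3 A check at threshold

At $\sqrt s=2m+m_H$ the ordinary four-component diagrams can be evaluated directly. In units of $i\bar u\gamma_5v/m^2$, Higgs emission between the gluons contributes $\tilde\kappa_t\cos\delta-\kappa_t\sin\delta$ to $\mathcal A_{12}+\mathcal A_{21}$. Emission from the external legs contributes $2m(\kappa_t\sin\delta/m_H-\tilde\kappa_t\cos\delta/\sqrt s)$. The total is

$$
\kappa_t\,\frac{2m-m_H}{m_H}\sin\delta+\tilde\kappa_t\,\frac{m_H}{2m+m_H}\cos\delta .
$$

With $\sum|\bar u\gamma_5v|^2=8m^2$, the interference is

$$
\frac{8\kappa_t\tilde\kappa_t}{m^2}\,\frac{2m-m_H}{2m+m_H}\,\sin2\delta .
$$

This agrees with the general result $8m^2\kappa_t\tilde\kappa_t\,s\Lambda_{\rm sum}m_H^2\sin2\delta$, evaluated at $a=b=\sqrt s\,m_H$ and $t_i=u_i=-\sqrt s\,m$.

## 3 CP-odd observables

### 3.1 Angular distributions

Suppose that a parton $c$ of the first proton emits a jet with small transverse momentum $k_T$ and azimuth $\phi_j$. It passes a gluon with momentum fraction $z$ to the hard process. Collinear factorization with spin correlations [19] states that, at leading power in $k_T$,

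$$
d\sigma=\frac{\alpha_s}{2\pi}\frac{dk_T^2}{k_T^2}\frac{d\phi_j}{2\pi}\frac{dz}{z}\,d\xi_1d\xi_2\sum_cf_c(\xi_1/z)f_g(\xi_2)
\Big\{P_c\,d\hat\sigma+\Delta P_c\,\big[d\hat\sigma(\phi_j)-d\hat\sigma\big]\Big\}. \tag{3.1}
$$

Here $f_c$ are the parton densities and $d\hat\sigma$ is the unpolarized $gg$ cross section. In $d\hat\sigma(\phi_j)$ the first gluon is polarized along the jet azimuth. The kernels are

$$
P_g=2C_g\Big[\frac{1-z}{z}+\frac{z}{1-z}+z(1-z)\Big],\quad
P_q=C_q\frac{1+(1-z)^2}{z},\quad
\Delta P_c=2C_c\frac{1-z}{z}, \tag{3.2}
$$

with $C_g=3$ and $C_q=4/3$. The degree of polarization $\Delta P_c/P_c$ is positive and tends to one as $z\to0$. A quark entering the hard process remains unpolarized.

Define the signed angle

$$
\psi=\pm(\phi_H-\phi_j), \tag{3.3}
$$

with the upper sign for a jet along $+z$ and the lower sign for a jet along $-z$. If $\hat{\mathbf n}$ is the direction of the beam that emitted the jet, then

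$$
\sin2\psi=2\,[\hat{\mathbf n}\cdot(\hat{\mathbf k}_T\times\hat{\mathbf h}_T)]\;(\hat{\mathbf k}_T\cdot\hat{\mathbf h}_T).
$$

This quantity is P-odd and C-even. Inserting eq. (2.4) into eq. (3.1) gives

$$
d\sigma_{\rm odd}=\kappa_t\tilde\kappa_t\sin2\psi\;\frac{\alpha_s}{2\pi}\frac{dk_T^2}{k_T^2}\frac{d\psi}{2\pi}\frac{dz}{z}\,d\xi_1d\xi_2\sum_c\Delta P_c\,f_c(\xi_1/z)f_g(\xi_2)\,d\hat\sigma_1, \tag{3.4}
$$

where

$$
d\hat\sigma_1=\frac1{2s}\,\frac{g_s^4m^4}{12v^2}\,K\,h_T^2\,d\Phi_3 . \tag{3.5}
$$

Emission from the second proton gives the same expression with $\xi_1\leftrightarrow\xi_2$. Every factor multiplying $\kappa_t\tilde\kappa_t\sin2\psi$ is non-negative.

### 3.2 Asymmetry and mean value

Let $w\ge0$ be any weight or cut on the $t$, $\bar t$, $H$ and jet momenta that is symmetric under reflection in a plane containing the beams. Define

$$
\mathcal O_j=w\,\sin2\psi, \tag{3.6}
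$$

and set $\mathcal O_j=0$ for events without a tagged jet.

The $\kappa_t^2$ and $\tilde\kappa_t^2$ terms are reflection symmetric and do not contribute to $\langle\mathcal O_j\rangle$. The interference contributes the integral of $w\sin^22\psi$ against a positive measure. For any $w$ that does not vanish almost everywhere, it follows that

$$
\operatorname{sgn}\langle\mathcal O_j\rangle=\operatorname{sgn}(\kappa_t\tilde\kappa_t). \tag{3.7}
$$

The choice $w\propto1/|\sin2\psi|$ gives the counting asymmetry of $\sin2\psi$.

Equation (3.7) holds for any parton densities, any collider energy and any top decay channel. There is no cancellation between regions of phase space or between partonic channels. For the spin-based TP $\epsilon_1$, in contrast, the $gg$ and $q\bar q$ channels contribute with opposite signs [5].

### 3.3 An observable not depending on the $t$, $\bar t$ and $H$ momenta

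If each beam emits a collinear jet, the factorization applies to both gluons. With $\phi_{1,2}$ now denoting the jet azimuths, the interference is proportional to

$$
\kappa_t\tilde\kappa_tK\Big[h_T^2\,(\Delta P_1P_2\sin2\psi_1+P_1\Delta P_2\sin2\psi_2)+m_H^2\,\Delta P_1\Delta P_2\sin2(\phi_1-\phi_2)\Big]. \tag{3.8}
$$

For reflection-symmetric cuts that do not involve the jet azimuths, $\langle\sin2(\phi_1-\phi_2)\rangle$ selects the last term. It therefore also has the sign of $\kappa_t\tilde\kappa_t$. The signed dijet angle of ref. [13] thus probes the Yukawa phase at tree level in $t\bar tH$ events.

## 4 Comparison with observables based on the top spins

Write the distributions for the two signs of $\tilde\kappa_t$ as $d\sigma_\pm=d\sigma_{\rm even}\pm d\sigma_{\rm odd}$. They have the same total cross section $\sigma$. For $N$ events, we define the separation given by an observable $\mathcal O$ as

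$$
S[\mathcal O]=\frac{\sqrt N\,|\langle\mathcal O\rangle_+-\langle\mathcal O\rangle_-|}{\sqrt{\tfrac12(\langle\mathcal O^2\rangle_++\langle\mathcal O^2\rangle_-)}}
=2\sqrt{\frac N\sigma}\;\frac{|\int\mathcal O\,d\sigma_{\rm odd}|}{\sqrt{\int\mathcal O^2d\sigma_{\rm even}}}. \tag{4.1}
$$

For a counting asymmetry this is $\sqrt N$ times the difference of the two asymmetries, which is the measure quoted in ref. [5].

If two observables are supported on disjoint sets of events, their best linear combination has $S^2=S_1^2+S_2^2$. We can therefore keep any dileptonic observable $\mathcal O_{\ell\ell}$ and apply $\mathcal O_j$ to the remaining events:

$$
S^2_{\rm comb}=S[\mathcal O_{\ell\ell}]^2+(1-B_{\ell\ell})\,S[\mathcal O_j]^2,\qquad B_{\ell\ell}=4/81 . \tag{4.2}
$$

Since $S[\mathcal O_j]>0$ by eq. (3.7), this improves on every dileptonic observable of refs. [3–7].

A stronger statement covers all decay channels. Let $\Phi$ denote the momenta of the Higgs boson and of all the top decay products, together with $z$ and $k_T$. We call an observable *azimuth-blind* if it depends only on $\Phi$ and not on $\psi$. As $k_T\to0$, this class contains every observable defined on the leading-order final state, including the exact likelihood ratio with perfect reconstruction.

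We work with eq. (3.1), in the narrow-width approximation, without cuts on the decay products, and with $\kappa_t\tilde\kappa_t\neq0$. *In each decay channel, the best separation obtained with $\psi$ is strictly larger than the best azimuth-blind separation.*

To see this, let $e(\Phi,\psi)$ and $o(\Phi,\psi)$ be the densities of $d\sigma_{\rm even}$ and $d\sigma_{\rm odd}$, so that $e\ge|o|$. By the Cauchy-Schwarz inequality, the best observable is $o/e$ [10]. The best azimuth-blind one is $\mathcal O_0(\Phi)=\int o\,d\psi\big/\!\int e\,d\psi$. Events without a jet contribute equally to both, and

$$
S[o/e]^2-S[\mathcal O_0]^2=\frac{4N}{\sigma}\int d\Phi\,d\psi\;\frac{(o-\mathcal O_0\,e)^2}{e}. \tag{4.3}
$$

By continuity, it suffices to find one point where the integrand is positive.

Choose $\Phi$ with $h_T\neq0$ and with all its momenta in a plane containing the beams. The unpolarized interference is a sum of TPs of the momenta and of the effective spin vectors $n_t$ and $n_{\bar t}$ (ref. [5], section 2). These vectors are fixed by the charged leptons, or by the down-type quarks in hadronic decays. All the TPs vanish for a planar event, so $\mathcal O_0(\Phi)=0$.

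Now rotate the top decay products by $\pi$ about the normal to the plane, in the top rest frame. This reverses $n_t$, keeps the event planar and leaves the unpolarized decay weight unchanged. The same can be done for the antitop.

Adding the four resulting configurations performs the sum over the top spins. By eq. (3.4), the four values of $o$ add up to a nonzero multiple of $Kh_T^2\sin2\psi$. At $\psi=\pi/4$ at least one of them is nonzero, while $\mathcal O_0=0$ for all four. The integral in eq. (4.3) is therefore positive. The argument is unchanged if the two jets of a hadronic $W$ decay are not distinguished.

## 5 Experimental feasibility

### 5.1 A lower bound on the integrated interference

The strength of the signal is set by $\hat\sigma_1$, the integral of eq. (3.5). Define $p^\pm=p^0\pm p_z$. Equation (2.5) and $ab\le n^2/4=sE_H^2$ give

$$
K\ge\frac{7}{sE_H^2}\Big(\frac1{p^-\bar p^+}+\frac1{p^+\bar p^-}\Big). \tag{5.1}
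$$

The bracket is invariant under longitudinal boosts, so we evaluate it in the frame where $p_z+\bar p_z=0$. There $p^\mp+\bar p^\pm=E_T\mp2p_z$, with $E_T^2=M^2+h_T^2$. Hence $p^\mp\bar p^\pm\le(E_T/2\mp p_z)^2$.

The $t\bar t$ rest frame is reached by a transverse boost. In two-body phase space, $p_z$ is therefore uniform on $[-q,q]$, with $q^2=M^2/4-m^2$. The average of $(E_T/2\mp p_z)^{-2}$ is $1/(E_T^2/4-q^2)$, so

$$
\langle K\rangle\ge\frac{14}{sE_H^2\,(m^2+h_T^2/4)} . \tag{5.2}
$$

We next average over the direction of the Higgs three-momentum $\vec h$. We have $\langle h_T^2\rangle=2|\vec h|^2/3$ and $\langle h_T^4\rangle/\langle h_T^2\rangle=4|\vec h|^2/5$. Jensen's inequality with the weight $h_T^2$ then gives

$$
\langle Kh_T^2\rangle\ge\frac{28\,|\vec h|^2}{3sE_H^2\,(m^2+|\vec h|^2/5)} .
$$

The remaining phase space is $d\Phi_3=\beta_t|\vec h|\,dE_H/(32\pi^3)$, where $\beta_t^2=1-4m^2/M^2$. We obtain

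$$
\hat\sigma_1\ge\frac{7\alpha_s^2m^4}{36\pi v^2s^2}\,J(s),\qquad
J(s)=\int_{m_H}^{E_{\max}}\frac{\beta_t\,|\vec h|^3\,dE_H}{E_H^2\,(m^2+|\vec h|^2/5)}, \tag{5.3}
$$

with $E_{\max}=(s+m_H^2-4m^2)/(2\sqrt s)$.

### 5.2 Estimate for the High Luminosity LHC

Unlike the preceding results, the numbers in this subsection rest on a simple model of the parton luminosities. We use the following inputs.

1. Ref. [20] gives $(\pi^2/8)L_{gg}=2137$ at 13 TeV and $174$ at 8 TeV for a mass of 750 GeV, where $L_{gg}(\tau)=\int(d\xi/\xi)f_g(\xi)f_g(\tau/\xi)$. A power law through these points is $\tau L_{gg}\simeq5.8\,(750\,{\rm GeV}/\sqrt s)^{2\lambda}$ at 13 TeV, with $\lambda\simeq1.6$.
2. We set the luminosity for a quark parent in a given beam, summed over quarks and antiquarks, equal to $L_{gg}$. In the variance we let all events radiate as $gg$ events do.
3. The leading-order scalar and pseudoscalar cross sections at 13 TeV are about 0.47 pb and 0.20 pb [21]. Thus $\sigma\simeq0.67$ pb for $\kappa_t=|\tilde\kappa_t|=1$.
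4. We take $m=172.5$ GeV and $m_H=125$ GeV, with $\alpha_s=0.10$ in the hard process and $0.13$ for the jet.

Table 2 shows the bound (5.3). We evaluated $J$ by hand, substituting $E_H=m_H+(E_{\max}-m_H)\sin^2\theta$ and using the trapezoidal rule with a step of $15^\circ$.

| $\sqrt s$ [GeV] | 600 | 750 | 938 | 1172 | 1465 | 1831 |
|---|---|---|---|---|---|---|
| $J$ | 0.060 | 0.32 | 0.83 | 1.55 | 2.44 | 3.43 |
| bound on $\hat\sigma_1$ [fb] | 1.6 | 3.6 | 3.8 | 2.9 | 1.9 | 1.1 |
| $\tau L_{gg}$ | 11.8 | 5.8 | 2.8 | 1.4 | 0.68 | 0.33 |

**Table 2.** The partonic bound and the model luminosity, on a grid with ratio 1.25 in $\sqrt s$.

Summing with the step $\Delta\ln\tau=2\ln1.25$ gives

$$
\sigma_1=\int d\ln\tau\;\tau L_{gg}\,\hat\sigma_1\gtrsim25\ {\rm fb},\qquad \sigma_1/\sigma\gtrsim0.037 . \tag{5.4}
$$

We choose $w=1-z$, which suppresses soft jets and needs only the jet momentum and the total $t\bar tH$ momentum. We accept jets with $25<k_T<100$ GeV, so that $\ell\equiv\int dk_T^2/k_T^2=2.77$.

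For a power-law luminosity, $L_{gg}(\tau/z)/z=z^\lambda L_{gg}(\tau)$. The $z$ integrals then reduce to Euler beta functions:

$$
\begin{aligned}
I_1&=\sum_{c=g,q}\int_0^1dz\,z^\lambda(1-z)\,\Delta P_c=\tfrac{26}{3}B(\lambda,3)\simeq1.16,\\
I_2&=\sum_{c=g,q}\int_0^1dz\,z^\lambda(1-z)^2P_c\\
&=6\,[B(\lambda,4)+B(\lambda+2,2)+B(\lambda+2,4)]+\tfrac43\,[B(\lambda,3)+B(\lambda,5)]\simeq1.20 .
\end{aligned} \tag{5.5}
$$

Including both beams, $\langle\mathcal O_j\rangle_\pm=\pm(\alpha_s\ell/2\pi)\,I_1\sigma_1/\sigma$ and $\langle\mathcal O_j^2\rangle=(\alpha_s\ell/2\pi)\,I_2$. Hence

$$
S[\mathcal O_j]=2\sqrt N\;\frac{\sigma_1}{\sigma}\,I_1\sqrt{\frac{\alpha_s\ell}{2\pi I_2}}\simeq0.019\sqrt N . \tag{5.6}
$$

At equal acceptance, the $5\times10^4$ dileptonic events of ref. [5] correspond to $N\simeq10^6$ events in all channels. Neglecting the change of eq. (5.6) between 13 and 14 TeV, we obtain table 3.

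| | Ref. [5] | $\mathcal O_j$ alone | Combined, eq. (4.2) |
|---|---|---|---|
| Individual $t$, $\bar t$ momenta not used | $13\sigma$ ($\epsilon_{10}$) | $\approx19\sigma$ | $\approx23\sigma$ |
| Individual $t$, $\bar t$ momenta available | $19\sigma$ ($\epsilon_4$) | $\approx19\sigma$ | $\approx27\sigma$ |

**Table 3.** Separation between $(\kappa_t,\tilde\kappa_t)=(1,\pm1)$ for signal only, with true momenta and statistical errors. The last two columns are estimates.

The gain over $\epsilon_4$ is equivalent to doubling the integrated luminosity. Dropping the quark parents in input 2 changes $S[\mathcal O_j]$ to $15\sigma$, and doubling them changes it to $23\sigma$.

### 5.3 Limitations

The estimate uses a lower bound on $\hat\sigma_1$ and an unoptimized weight, both of which understate the sensitivity. On the other hand, it omits multiple emissions, the loss of very forward jets and pile-up, which will reduce it. We have not computed the power corrections in $k_T/m$ and $k_T/h_T$, and the inputs are not evaluated at a common scale. The comparison with the optimal spin observable in section 4 is a strict inequality, but we have not evaluated its size.

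Backgrounds and Higgs branching fractions will lower all the entries of table 3 substantially. Parity-conserving backgrounds cannot fake the signal, however, provided the selection is reflection symmetric and inclusive in the top decay angles. A realistic projection requires a simulation with $t\bar tH+$jet matrix elements. A shower that does not pass the gluon polarization to the hard process will miss the effect.

## 6 Conclusions

The scalar-pseudoscalar interference in $gg\to t\bar tH$ survives the sum over the top spins as soon as one gluon is linearly polarized. At tree level it is given exactly by eq. (2.4), and its kinematic coefficient is positive everywhere.

In the collinear limit, the signed angle between a forward jet and the Higgs boson therefore determines the sign of $\kappa_t\tilde\kappa_t$ in every top decay channel. The signed angle between two forward jets does the same. The jet azimuth carries information that no observable of the leading-order final state contains, so including it raises the sensitivity above that of the optimal spin-based analysis.

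Our estimate indicates that the jet-Higgs angle alone is about as powerful as the best triple product of ref. [5], and that the two together reach about $27\sigma$ in the benchmark where that triple product gives $19\sigma$. These numbers remain to be confirmed by simulation.
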